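# The classical limit of the time dependent Hartree-Fock equation: optimal rates for the Wick symbol, up to the Coulomb interaction

Claude

*Autonomous unpublished manuscript*

The first aim of this paper is to give the optimal form of the main estimate of Amour, Khodja and Nourrigat [AKN, theorem 2.1]. For smooth potentials, they bound the $L^1$ distance between the Wick symbol of a solution to the mean field equation and the corresponding Vlasov solution by $C(t)\sqrt h\,I_h\,e^{C(t)I_h}$. Here $I_h$ measures the commutators of the initial state with the position and momentum operators. We remove the exponential in $I_h$, require only two bounded derivatives of the potentials, allow every initial state, and obtain the same bound in trace norm. This is stated in section 1 and proved in section 6.

The second and main aim is to treat the Coulomb and gravitational interactions in dimension three, with or without the exchange term. On every bounded time interval we obtain the rate $\sqrt h\,e^{C\sqrt{|\log h|}}I_h$, for a class of states which contains Slater determinants. We also show that the factor $e^{C\sqrt{|\log h|}}$ is necessary. These results are stated in section 2 and proved in sections 7 and 8.

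Weak convergence, without a rate, goes back to Lions and Paul [LPa]. For regular potentials, strong estimates are found in [APPP] and [BPSS]. For Lipschitz forces, Golse and Paul [GP] obtain the rate $\sqrt h$ in a Wasserstein pseudo-distance (see also [CH] for the linear equation). For the Coulomb potential there are two lines of work.

- The strong estimates of [Sa], [LS], [CLS], [CY] compare the solution with a smooth Vlasov solution, and they reach the better rate $h$ in that setting. Thirteen derivatives are required in [LS], and four in [CLS]. They give no convergence for Slater determinants, whose strong limits are multiples of indicator functions.
- The estimates of Lafleche [La] and Iacobelli and Lafleche [IL] allow rough data, and the factor $e^{C\sqrt{|\log h|}}$ appears in the upper bound of [IL]. They hold in a weak topology and are local in time. Indeed, they need bounds on the quantum density and moments which are uniform in $h$, and the global validity of such bounds is recorded as an open problem in [IL]. It is proved here.

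The main tool is an exact transport equation for the Wick symbol, derived in section 4, whose remainder is the divergence of a small current. Equations of this type are used by Chen, Lee and Liew [CLL]. To estimate the current for rough potentials, we use an explicit version of the factorization of divided differences of Nazarov and Peller [NP]. In section 5 we deduce a uniform bound on the difference between the quantum and classical forces. A continuity argument then transfers the global theory of the Vlasov-Poisson system to the quantum equation. The anisotropic norm which produces $\sqrt{|\log h|}$ is borrowed from [LaP] and [I], and the control of the density by a weighted operator norm from [La].

## 1. Statement of the result: the case of Lipschitz forces.

Let $0<h\le1$, and let $P=-ih\nabla$ and $Q=x$ act in $L^2(\mathbb R^n)$. We write $\|\cdot\|$ for the operator norm or the norm of a vector, $\|\cdot\|_{tr}$ for the trace norm, and $\|\cdot\|_p$ for Lebesgue norms. For $X=(x,\xi)$ set
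$$\mathcal W_X=e^{\frac ih(\xi\cdot Q-x\cdot P)},\qquad \Psi_0(y)=(\pi h)^{-n/4}e^{-|y|^2/2h},\qquad \Psi_X=\mathcal W_X\Psi_0,$$
and let $\Pi_X$ be the orthogonal projection on $\Psi_X$. The normalized Wick symbol of an operator $A$ and the anti-Wick operator of a function $f$ are
$$u[A](X)=(2\pi h)^{-n}\langle A\Psi_X,\Psi_X\rangle,\qquad \mathcal A[f]=\int f(X)\,\Pi_X\,dX .$$
A *state* is an operator $\rho\ge0$ of trace one. Its spatial density is $\nu_\rho(x)=\rho(x,x)$. For a function $f(x,\xi)$ we set $\nu_f=\int f\,d\xi$.

Let $V$ and $W$ be real functions with $\nabla^2V\in L^\infty$ and $W\in W^{2,\infty}$. The equation studied in [AKN] is
$$ih\,\partial_t\rho=[P^2+U,\rho],\qquad U=V+W*\nu_\rho .\tag{1.1}$$
We understand it in Duhamel's form, so that each initial state gives a unique global solution. Set $u(t)=u[\rho(t)]$, and let $v$ solve the Vlasov equation
$$\partial_tv+2\xi\cdot\nabla_xv-\nabla\bar U\cdot\nabla_\xi v=0,\qquad \bar U=V+W*\nu_v,\qquad v(0)=u(0).\tag{1.2}$$
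The error to be estimated is
$$E_h(t)=\|u(t)-v(t)\|_1+\|\rho(t)-\mathcal A[v(t)]\|_{tr}.$$
The regularity of the initial state is measured by
$$\omega_h(r)=\sup_{|Z|\le r}\|\mathcal W_Z\rho(0)\mathcal W_Z^*-\rho(0)\|_{tr},\qquad I_h=\frac1h\sum_j\Big(\|[P_j,\rho(0)]\|_{tr}+\|[Q_j,\rho(0)]\|_{tr}\Big).$$
The quantity $I_h$ may be infinite. Differentiation along a segment gives $\omega_h(r)\le rI_h$.

**Theorem 1.1.** *There is a constant $C$, depending only on $n$, $\|\nabla^2V\|_\infty$ and $\|\nabla^2W\|_\infty$, such that for every initial state and all $t\ge0$,*
$$E_h(t)\le Ce^{Ct}\,\omega_h(\sqrt h)\le Ce^{Ct}\sqrt h\,I_h.\tag{1.3}$$

**Corollary 1.2.** *For a family of initial states, $E_h\to0$ locally uniformly on $[0,\infty)$ as $h\to0$ if and only if $\omega_h(\sqrt h)\to0$.*

The rate $\sqrt h$ cannot be improved for bounded $I_h$, even when $V=W=0$. An example is given in section 6.

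## 2. Statement of the result: the case of the Coulomb interaction.

Now let $n=3$, $V=0$ and $W(x)=\kappa/|x|$, where $\kappa\neq0$ has either sign. Constants may depend on $\kappa$. We replace (1.1) by
$$ih\,\partial_t\rho=[P^2+U-\sigma\mathcal X_\rho,\rho],\qquad U=W*\nu_\rho,\tag{2.1}$$
where $\mathcal X_\rho$ has kernel $W(x-y)\rho(x,y)$. The value $\sigma=0$ gives the Hartree equation, and $\sigma=1$ the Hartree-Fock equation with its exchange term. Equation (1.2) is now the Vlasov-Poisson system. With $m=1+P^2$, we assume
$$\|m\rho(0)m\|_{tr}\le M,\qquad \|m\rho(0)m\|\le Mh^3.\tag{2.2}$$
The first condition bounds the fourth moment in momentum. The second is a weighted form of the Pauli principle. Well-posedness of both equations under (2.2) is recalled in section 7.

**Theorem 2.1.** *Let $M,T>0$. There is $C=C(M,T)$ such that, with*
$$\varepsilon_h=\sqrt h\,\exp\big(C\sqrt{|\log h|}\big),$$
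*every solution of (2.1) whose initial state satisfies (2.2) obeys, for $0<h\le\frac12$ and $0\le t\le T$,*
$$E_h(t)\le C\,\omega_h(\varepsilon_h)\le C\,\varepsilon_h\,I_h,\tag{2.3}$$
$$\|m\rho(t)m\|_{tr}+h^{-3}\|m\rho(t)m\|+\|\nu_{\rho(t)}\|_\infty\le C,\qquad \|\nabla U(t)-\nabla\bar U(t)\|_\infty\le C\varepsilon_h.\tag{2.4}$$

For example, let $\rho(0)$ be the normalized spectral projection of $P^2+Q^2$ on $[0,1]$, which describes a Slater determinant. The projection has rank of order $h^{-3}$, and its commutators with $P_j$ and $Q_j$ have rank $O(h^{-2})$ and norm $O(1)$. Thus (2.2) holds and $I_h$ is bounded.

The next result shows that (2.3) is optimal, up to the value of the constant in the exponent.

**Theorem 2.2.** *For either sign of $\kappa$ and either value of $\sigma$, there are $M,c>0$ and, for all small $h$, initial states satisfying (2.2) and $I_h\le M$, such that*
$$\|u(1)-v(1)\|_1\ge\sqrt h\,\exp\big(c\sqrt{|\log h|}\big).$$
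*Moreover, $u(0)$ converges in $L^1$ to a smooth, compactly supported probability density.*

These states are mixed. We do not claim that the same loss occurs for Slater determinants.

The bounds (2.4) involve no regularity of the initial state. They also give the global propagation of moments mentioned in the introduction.

**Corollary 2.3.** *Let $\sigma=0$, and let $k\geq2$ be an integer. If (2.2) holds and ${\rm Tr}(m^k\rho(0))\le M_k$, then ${\rm Tr}(m^k\rho(t))\le C(k,M_k,M,T)$ for $0\le t\le T$ and $0<h\le\frac12$.*

## 3. Wick symbols and anti-Wick operators.

We collect some standard facts. Let $K_\tau$ be the kernel of $e^{\tau\Delta}$, on $\mathbb R^n$ or $\mathbb R^{2n}$ according to the context, with $K_0$ the Dirac mass. Let $g=K_{h/2}$ on $\mathbb R^{2n}$. The identities $(2\pi h)^{-n}\int\Pi_XdX={\rm Id}$ and $|\langle\Psi_X,\Psi_Y\rangle|^2=e^{-|X-Y|^2/2h}$ give
$$\|u[A]\|_1\le\|A\|_{tr},\qquad\|\mathcal A[f]\|_{tr}\le\|f\|_1,\tag{3.1}$$
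$$u[\mathcal A[f]]=g*f,\qquad \mathcal A[u[\rho]]=\int g(Z)\,\mathcal W_Z\rho\,\mathcal W_Z^*\,dZ.\tag{3.2}$$
(The two sides of the last identity have the same Wick symbol.) We also have
$$\nabla_x\Pi_X=-\tfrac ih[P,\Pi_X],\qquad\nabla_\xi\Pi_X=\tfrac ih[Q,\Pi_X],\qquad (P-\xi)\Psi_X=i(Q-x)\Psi_X.\tag{3.3}$$
In particular, if $\rho(0)=\mathcal A[F]$, then $I_h\le C\|\nabla F\|_1$.

For a state $\rho$ and a function $\alpha(y)$ of polynomial growth, Plancherel's theorem gives
$$(2\pi h)^{-n}\int\langle\rho\,\alpha\Psi_X,\alpha\Psi_X\rangle\,d\xi=\int\nu_\rho(y)\,|\alpha(y)|^2K_{h/4}(y-x)\,dy.\tag{3.4}$$
Taking $\alpha=1$, we get $\nu_{u[\rho]}=K_{h/4}*\nu_\rho$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, Peetre's inequality gives
$$\|m^{-1}\psi\|\le2\langle\xi\rangle^{-2}\,\|(1+|P-\xi|^2)\psi\|.\tag{3.5}$$

The triangle inequality yields $\omega_h(\lambda r)\le(1+\lambda)\omega_h(r)$. By (3.1), $\|u(0,\cdot-Z)-u(0)\|_1\le\omega_h(|Z|)$. By (3.2),
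$$\|\rho(0)-\mathcal A[u(0)]\|_{tr}\le C\omega_h(\sqrt h).\tag{3.6}$$

## 4. The equation satisfied by the Wick symbol.

For a real potential $U$ of at most quadratic growth, set
$$U^\sharp=K_h*U,\qquad b_U(X)=\big(2\xi,-\nabla U^\sharp(x)\big).$$
We say that $\Lambda\ge1$ is *admissible* for $U$ if $\|\Delta U\|_\infty\le\Lambda$ and $\|\nabla^2U^\sharp\|_\infty\le\Lambda$. Since $K_\tau*U-U=\int_0^\tau K_s*\Delta U\,ds$, we have
$$\|K_\tau*U-U\|_\infty\le\tau\|\Delta U\|_\infty,\qquad\|\nabla(K_\tau*U-U)\|_\infty\le C\sqrt\tau\,\|\Delta U\|_\infty.\tag{4.1}$$

**Proposition 4.1.** *Let $\Lambda$ be admissible for $U$, and let $\tau_0\in\{0,h^2\}$. There are $2n$-tuples $B_X$ of trace class operators such that*
$$\tfrac ih\,[P^2+K_{\tau_0}*U,\ \Pi_X]=-{\rm div}_X\big(b_U(X)\Pi_X+B_X\big),\tag{4.2}$$
*and the following bounds hold with $C=C(n)$.*

*a) $\|B_X\|_{tr}\le C\Lambda\sqrt h$.*

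*b) For every state $\rho$, $\ (2\pi h)^{-n}\int|{\rm Tr}(\rho B_X)|\,dX\le C\Lambda\sqrt h$.*

*c) If $\tau_0=h^2$, then $\|m^{-1}B_Xm^{-1}\|_{tr}\le C\Lambda\sqrt h\,\langle\xi\rangle^{-4}$.*

*Proof. First step: a divided difference.* Write $e_\tau(y)=e^{-|y|^2/8\tau}=\int e^{ik\cdot y}d\gamma_\tau(k)$, where $\gamma_\tau$ is the centered Gaussian probability measure of covariance $(4\tau)^{-1}{\rm Id}$. The function $K_{2\tau}$ is a multiple of $e_\tau$, and $K_\tau=2^{n/2}K_{2\tau}e_\tau$. Hence
$$K_\tau(a)-K_\tau(a')=2^{n/2}\big(K_{2\tau}(a)+K_{2\tau}(a')\big)\big(e_\tau(a)-e_\tau(a')\big).$$
Take $a=y-z$ and $a'=y'-z$, and integrate against a function $G(z)$ of polynomial growth. We obtain
$$(K_\tau*G)(y)-(K_\tau*G)(y')=(y-y')\cdot M_{\tau,G}(y,y'),\tag{4.3}$$
where
$$M_{\tau,G}(y,y')=2^{n/2}\int\!\!\int_0^1 ik\,e^{isk\cdot y}e^{i(1-s)k\cdot y'}\big(G_k(y)+G_k(y')\big)\,ds\,d\gamma_\tau(k),\qquad G_k=K_{2\tau}*(e^{-ik\cdot}G).$$

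*Second step: construction of $B_X$.* By (3.3),
$$\tfrac ih[P^2,\Pi_X]=-{\rm div}_x\big(2\xi\,\Pi_X+(P-\xi)\Pi_X+\Pi_X(P-\xi)\big).$$
We take $(P-\xi)\Pi_X+\Pi_X(P-\xi)$ for the first $n$ components of $B_X$.

Let $L_x$ be the first order Taylor polynomial of $U^\sharp$ at $x$. Then $\frac ih[L_x,\Pi_X]={\rm div}_\xi(\nabla U^\sharp(x)\Pi_X)$. Affine functions are invariant under the heat flow, so
$$K_{\tau_0}*U-L_x=K_h*(U-L_x)-\int_{\tau_0}^hK_\tau*\Delta U\,d\tau=\int K_\tau*G^{\tau,x}\,d\Theta(\tau).$$
Here $\Theta$ is the sum of a mass $h$ at $\tau=h$ and Lebesgue measure on $(\tau_0,h)$. We have set $G^{h,x}=(U-L_x)/h$, and $G^{\tau,x}=-\Delta U$ for $\tau<h$.

By (4.1) and Taylor's formula, $|G^{\tau,x}(z)|\le C\Lambda\langle(z-x)/\sqrt h\rangle^2$. Since $\tau\le h$, it follows that
$$|\nabla^jG^{\tau,x}_k(y)|\le C\Lambda\,\tau^{-j/2}\langle(y-x)/\sqrt h\rangle^2,\qquad j=0,1,2.\tag{4.4}$$
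For the last $n$ components of $B_X$ we take the operators with kernels
$$-\int M_{\tau,G^{\tau,x}}(y,y')\,d\Theta(\tau)\ \Psi_X(y)\overline{\Psi_X(y')}.$$
This expression depends on $\xi$ only through the factor $e^{i\xi\cdot(y-y')/h}$. Thus (4.3) gives (4.2).

*Third step: the estimates.* By construction and (3.3), each component of $B_X$ has the form
$$\Lambda\int|\alpha\Psi_X\rangle\langle\beta\Psi_X|\,d\mathfrak m .$$
The complex measure $\mathfrak m$ is independent of $X$, and its total variation is at most
$$C\sqrt h+C\iint|k|\,d\gamma_\tau(k)\,d\Theta(\tau)\le C\sqrt h+C\int\tau^{-1/2}d\Theta(\tau)\le C\sqrt h.$$
The functions $\alpha(y)$ and $\beta(y)$ depend on the integration variable and on $x$, but not on $\xi$. They are bounded by $C\langle(y-x)/\sqrt h\rangle^2$. This proves a).

For b), use
$$2|\langle\rho\,\alpha\Psi_X,\beta\Psi_X\rangle|\le\langle\rho\,\alpha\Psi_X,\alpha\Psi_X\rangle+\langle\rho\,\beta\Psi_X,\beta\Psi_X\rangle,$$
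apply (3.4), and integrate in $x$.

For c), the inequalities (3.5) and (4.4) give
$$\|m^{-1}\alpha\Psi_X\|\le C\langle\xi\rangle^{-2}\,(1+h^2|k|^2+h^2/\tau),$$
and the same bound holds for $\beta$. In the first $n$ components the last factor is absent. When $\tau\ge h^2$, we have $\int|k|(1+h^2|k|^2+h^2/\tau)^2d\gamma_\tau(k)\le C\tau^{-1/2}$. Integration against $\Theta$ gives c). ∎

Write the Hamiltonian of (1.1) or (2.1) as $P^2+K_{\tau_0}*U+\mathcal K$, with
$$\tau_0=0,\ \ \mathcal K=0\quad\text{for (1.1)},\qquad\quad\tau_0=h^2,\ \ \mathcal K=U-K_{h^2}*U-\sigma\mathcal X_\rho\quad\text{for (2.1)}.$$
Let $\mathcal U(t)$ be its unitary propagator, so that $\rho(t)=\mathcal U(t)\rho(0)\mathcal U(t)^*$. Since $\Psi_X$ is a Schwartz function, we may differentiate ${\rm Tr}(\rho(t)\Pi_X)$. Proposition 4.1 then gives
$$\partial_tu+{\rm div}(b_Uu+R)=S,\qquad R=(2\pi h)^{-n}{\rm Tr}(\rho B_X),\qquad S=u\big[-\tfrac ih[\mathcal K,\rho]\big].\tag{4.5}$$

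## 5. Comparison with the classical flow.

This section applies to both equations. We assume that $\Lambda$ is admissible for $U(t)$ and $\bar U(t)$ on $[0,T]$, and we set
$$\mu=\sqrt{2\Lambda},\qquad D(t)=\|\nabla U(t)-\nabla\bar U(t)\|_\infty.$$
Let $\varphi_{t,s}=(q_{t,s},p_{t,s})$ be the flow of $b_{\bar U}$ from time $s$ to time $t$. It preserves Lebesgue measure. For a solution $(\delta x,\delta\xi)$ of the linearized flow, the quantity $\mu|\delta x|+2|\delta\xi|$ grows at rate at most $\mu$. Therefore
$$\|\nabla\varphi_{t,s}\|_\infty\le C\mu\,e^{\mu|t-s|},\qquad\|\nabla_\xi q_{t,s}\|_\infty\le2\mu^{-1}e^{\mu|t-s|}.\tag{5.1}$$

We first estimate $D$. This requires no regularity of the initial state.

**Proposition 5.1.** *Assume also that $\Delta W*\nu_\rho$ and $\Delta W*\nu_v$ are bounded by $\Lambda$. Suppose that, for all $x_0$ and all $0\le s\le t\le T$,*
$$\int|\nabla^2W^\sharp(x_0-q_{t,s}(X))|\,\Big(u+v+\frac{|R|}{\Lambda\sqrt h}\Big)(s,X)\,dX\le C_0\Lambda,\tag{5.2}$$
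$$\int|\nabla W^\sharp(x_0-q_{t,s}(X))|\,|S(s,X)|\,dX\le C_0\sqrt h.\tag{5.3}$$
*Then $D(t)\le C\Lambda^2\sqrt h\,e^{C\mu t}$ on $[0,T]$, with $C=C(n,C_0)$.*

*Proof.* Fix $t$, $x_0$ and $j$, and set $a(s,X)=\partial_jW^\sharp(x_0-q_{t,s}(X))$. This function is bounded, has a bounded gradient, and satisfies $\partial_sa+b_{\bar U}\cdot\nabla a=0$. We test (4.5) and (1.2) against $a$. This is justified by first multiplying $a$ by a cutoff transported by the same flow. Since $u(0)=v(0)$,
$$\int a(t)(u-v)(t)\,dX=\int_0^t\!\!\int\Big(R\cdot\nabla a+Sa-u\,\nabla(U^\sharp-\bar U^\sharp)\cdot\nabla_\xi a+v\,\nabla(\bar U-\bar U^\sharp)\cdot\nabla_\xi a\Big)dX\,ds.$$
The left side equals $\partial_j(K_{5h/4}*W*\nu_\rho-K_h*W*\nu_v)(x_0)$. By (4.1), it differs from $\partial_j(U-\bar U)(t,x_0)$ by at most $C\Lambda\sqrt h$.

On the right side we use (4.1) and (5.1)–(5.3). For the third term we use the second inequality of (5.1). We find
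$$D(t)\le C\Lambda\sqrt h+C\int_0^te^{\mu(t-s)}\Big(\mu\Lambda^2\sqrt h+\frac\Lambda\mu\,D(s)\Big)ds.$$
Since $\Lambda/\mu=\mu/2$, Gronwall's lemma applied to $e^{-\mu t}D(t)$ gives the result. ∎

We next pass from the forces to the strong norms.

**Proposition 5.2.** *Suppose that $D\le\delta$ on $[0,T]$, and let $\varepsilon\ge(1+T)\mu e^{\mu T}(\delta+\Lambda\sqrt h)$. Then, on $[0,T]$,*
$$E_h(t)\le C(n)\,\omega_h(\varepsilon)+\frac{2T}h\sup_{[0,T]}\|\mathcal K\|.$$

*Proof.* Set $f(0)=K_{\varepsilon^2}*u(0)$ and $f(t)=f(0)\circ\varphi_{0,t}$. By section 3, the identity $\int\nabla K_{\varepsilon^2}=0$, and (5.1),
$$\|f(0)-u(0)\|_1\le C\omega_h(\varepsilon),\qquad\|\nabla f(t)\|_1\le C\mu e^{\mu T}\,\omega_h(\varepsilon)/\varepsilon.\tag{5.4}$$
From (4.2) and an integration by parts, we have in the sense of quadratic forms
$$\frac d{dt}\,\mathcal U^*\mathcal A[f]\,\mathcal U=\mathcal U^*\Big(\int\nabla f\cdot\big((b_U-b_{\bar U})\Pi_X+B_X\big)dX+\tfrac ih[\mathcal K,\mathcal A[f]]\Big)\mathcal U .$$
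The integrated identity holds first for compactly supported $f(0)$, and then in general by approximation in $W^{1,1}$. Using (3.6) and proposition 4.1 a), we get
$$\|\rho(t)-\mathcal A[f(t)]\|_{tr}\le C\omega_h(\varepsilon)+C(\delta+\Lambda\sqrt h)\int_0^t\|\nabla f\|_1\,ds+\frac{2T}h\sup\|\mathcal K\|.$$
Differentiating $f$ along the measure preserving flow of (1.2), and using (4.1), we also get
$$\|v(t)-f(t)\|_1\le C\omega_h(\varepsilon)+C\Lambda\sqrt h\int_0^t\|\nabla f\|_1\,ds.$$
Finally, (3.1) and (3.2) imply
$$E_h(t)\le2\|\rho(t)-\mathcal A[f(t)]\|_{tr}+2\|v(t)-f(t)\|_1+\|g*f(t)-f(t)\|_1 .$$
The last term is at most $C\sqrt h\,\|\nabla f(t)\|_1$. We conclude by (5.4) and the choice of $\varepsilon$. ∎

## 6. Proof of theorem 1.1 and corollary 1.2.

The constant $\Lambda=1+n(\|\nabla^2V\|_\infty+\|\nabla^2W\|_\infty)$ is admissible for $U$ and $\bar U$ at all times. Here $\mathcal K=0$ and $S=0$. Condition (5.2) holds with $C_0=C(n)$, by proposition 4.1 b) and because $u$ and $v$ have integral one.

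Proposition 5.1 gives $D\le Ce^{CT}\sqrt h$ on $[0,T]$. Proposition 5.2 therefore applies with $\varepsilon=Ce^{CT}\sqrt h$. Since $\omega_h(\varepsilon)\le(1+\varepsilon/\sqrt h)\,\omega_h(\sqrt h)$, this proves (1.3). ∎

For corollary 1.2, only the necessity remains to be proved. The map $\mathcal G\rho=\mathcal A[u[\rho]]$ is a contraction in trace norm, so $\|\rho(0)-\mathcal G^k\rho(0)\|_{tr}\le kE_h(0)$. By (3.2), $\mathcal G^k$ averages translates against $K_{kh/2}$. Translating this Gaussian by $|Z|\le\sqrt h$ changes it by at most $Ck^{-1/2}$ in $L^1$. Hence
$$\omega_h(\sqrt h)\le2kE_h(0)+Ck^{-1/2}.$$
Let $h\to0$, and then $k\to\infty$. ∎

To see that the rate is attained, take $V=W=0$ and $\rho(0)=\mathcal A[F]$, with
$$F=c_h\,\chi(X)\big(1+\sqrt h\cos(x_1/\sqrt h)\big).$$
Here $\chi\in C_c^\infty$ is a probability density, and $c_h\to1$ normalizes $F$. Then $I_h$ is bounded. The Weyl symbol of $(2\pi h)^{-n}\rho(0)$ is $K_{h/4}*F$. It is transported exactly by the free flow, and a further convolution with $K_{h/4}$ gives $u(t)$. Testing against $e^{-i(x_1-2t\xi_1)/\sqrt h}$, we find
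$$\|u(t)-v(t)\|_1\ge e^{-1/2}(1-e^{-t^2})\big(\tfrac12+o(1)\big)\sqrt h.$$

## 7. Proof of theorem 2.1 and corollary 2.3.

We begin by recalling the theory at fixed $h$ (see [BdPF]). Write $\rho=\sum_j|\phi_j\rangle\langle\phi_j|$, so that $\|m\rho m\|_{tr}=\|m\phi\|_2^2$ for $\phi=(\phi_j)\in H^2(\mathbb R^3;\ell^2)$. Equation (2.1) becomes a cubic Schrödinger system for $\phi$. The Hardy and Sobolev inequalities give
$$\|(W*(\psi_1\psi_2))\psi_3\|_{H^2}\le C\|\psi_1\|_{H^1}\|\psi_2\|_{H^1}\|\psi_3\|_{H^2}.$$
Thus the system is locally well posed in $H^2$, and the nonlinearity is bounded in $H^2$ by $C\|\phi\|_{H^1}^2\|\phi\|_{H^2}$.

The potential energy is at most $C\|\nabla\phi\|_2$ in absolute value, so conservation of energy bounds $\|\phi\|_{H^1}$. The solution is therefore global, $m\rho(t)m$ is continuous in trace norm, and $\mathcal U(t)$ preserves $H^2$. For every $h_0>0$,
$$\sup_{[0,T]}\|m\rho(t)m\|_{tr}\le C(M,T,h_0)\qquad\text{if }h\ge h_0.\tag{7.1}$$

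Two lemmas are needed for the bounds which are uniform in $h$. The first concerns the classical equation.

**Lemma 7.1.** *Let $v(0)$ be a probability density with $v(0)\le M'\langle\xi\rangle^{-4}$ and $\int\langle\xi\rangle^4v(0)\,dX\le M'$. The Vlasov-Poisson system has a unique global solution with $\nu_v$ bounded on bounded time intervals. On $[0,T]$ it satisfies $\|\nabla\bar U\|_\infty\le C$ and $v\le C\langle\xi\rangle^{-4}$, with $C=C(M',T)$.*

*Proof.* We use the following known results, valid for both signs of $\kappa$.

- For such data there is a global solution with $\nu_v$ bounded on bounded time intervals [Pa, theorem 2]. It is unique in this class and is transported by its measure preserving flow [Lo].
- The moment $\int|\xi|^3v(t)\,dX$ is bounded on $[0,T]$ in terms of $T$, $\|v(0)\|_1$, $\|v(0)\|_\infty$ and the initial fourth moment [LP], [Pa].

By interpolation, $\|\nu_v\|_2\le C$. Set $J(t)=\int_0^t\|\nabla\bar U\|_\infty ds$. Along the flow, $\xi$ changes by at most $J(t)$. Hence $v\le M'\langle(|\xi|-J)_+\rangle^{-4}$ and $\|\nu_v\|_\infty\le C(1+J)^3$. Therefore
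$$J'=\|\nabla\bar U\|_\infty\le C\|\nu_v\|_2^{2/3}\|\nu_v\|_\infty^{1/3}\le C(1+J),$$
and Gronwall's lemma completes the proof. ∎

**Lemma 7.2.** *Let $\rho$ be a state with $N=h^{-3}\|m\rho m\|<\infty$. Then*
$$\|\nu_\rho\|_\infty\le CN,\qquad u[\rho]\le CN\langle\xi\rangle^{-4},\qquad\|m\mathcal X_\rho\|+\|\mathcal K\|+\|m\mathcal Km^{-1}\|\le Ch^2N.$$

*Proof.* We have $\rho\le Nh^3m^{-2}$. The first bound follows because the kernel of $m^{-2}$ equals $Ch^{-3}$ on the diagonal. The second follows from (3.5).

The Fourier representation of $W$ gives
$$\mathcal X_\rho=\frac\kappa{2\pi^2h}\int e^{i\zeta\cdot Q/h}\rho\,e^{-i\zeta\cdot Q/h}\,\frac{d\zeta}{|\zeta|^2}.$$
With $m_\zeta=1+|P-\zeta|^2$, we deduce for Schwartz functions $\psi,\psi'$ that
$$|\langle\mathcal X_\rho\psi,m\psi'\rangle|\le Ch^2N\int\|m_\zeta^{-1}\psi\|\,\|m_\zeta^{-1}m\psi'\|\,\frac{d\zeta}{|\zeta|^2}.$$
Apply the Cauchy-Schwarz inequality with the weights $\langle\zeta\rangle^{\pm2}$, and use
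$$\int\frac{\langle\zeta\rangle^2\,d\zeta}{|\zeta|^2\langle p-\zeta\rangle^4}\le C,\qquad\int\frac{d\zeta}{|\zeta|^2\langle\zeta\rangle^2\langle p-\zeta\rangle^4}\le C\langle p\rangle^{-4}.$$
The second inequality follows by separating the regions $|\zeta|\ge|p|/2$ and $|\zeta|<|p|/2$. We obtain $\|m\mathcal X_\rho\|\le Ch^2N$.

Finally, $\Delta U=-4\pi\kappa\nu_\rho$. By (4.1), the function $U'=U-K_{h^2}*U$ satisfies
$$\|U'\|_\infty+h\|\nabla U'\|_\infty+h^2\|\Delta U'\|_\infty\le Ch^2N.$$
This gives the bounds on $\mathcal K$. ∎

*End of the proof of theorem 2.1.* Constants now depend on $M$ and $T$.

*First step.* By (2.2) and lemma 7.2, $u(0)\le C\langle\xi\rangle^{-4}$. The $\xi$-marginal of $u(0)$ is the momentum distribution of $\rho(0)$ convolved with $K_{h/4}$, so its fourth moment is bounded. Thus lemma 7.1 applies to $v$.

The functions $D(t)$ and $N(t)=h^{-3}\|m\rho(t)m\|$ are continuous. We have $N(0)\le M$, and $D(0)\le C\sqrt h$ by (4.1). For small $h$, let $T_*\le T$ be the largest time such that
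$$D(t)\le1,\qquad hN(t)\le1\qquad\text{on }[0,T_*].\tag{7.2}$$
On this interval $\|\nabla U\|_\infty\le C$, by lemma 7.1. Since $[m,U]=-2ih\nabla U\cdot P-h^2\Delta U$, lemma 7.2 gives
$$\|[m,U-\sigma\mathcal X_\rho]\,m^{-1}\|\le Ch+Ch^2N\le Ch.$$
Duhamel's formula for $m\,\mathcal U(t)m^{-1}$ and Gronwall's lemma yield $\|m\,\mathcal U(t)m^{-1}\|\le C$. Consequently,
$$\|m\rho(t)m\|_{tr}+N(t)+\|\nu_{\rho(t)}\|_\infty\le C\qquad\text{on }[0,T_*].\tag{7.3}$$

*Second step.* We have $|\nabla W^\sharp(x)|\le C|x|^{-2}$ and $|\nabla^2W^\sharp(x)|\le C(\sqrt h+|x|)^{-3}$. Therefore, for $\nu\ge0$,
$$\big\||\nabla W^\sharp|*\nu\big\|_\infty+|\log h|^{-1}\big\||\nabla^2W^\sharp|*\nu\big\|_\infty\le C(\|\nu\|_1+\|\nu\|_\infty).\tag{7.4}$$
In particular, $\Lambda=C|\log h|$ is admissible for $U$ and $\bar U$ on $[0,T_*]$.

Each of the four functions
$$u,\qquad v,\qquad |R|/(\Lambda\sqrt h),\qquad |S|/h$$
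has integral at most $C$ and is bounded pointwise by $C\langle\xi\rangle^{-4}$. For $u$ and $v$, this follows from the two lemmas. For $R$, it follows from proposition 4.1 b), c) and (7.3). For $S$, it follows from (3.1), (3.5) and the inequalities
$$\|[\mathcal K,\rho]\|_{tr}\le Ch^2,\qquad\|m[\mathcal K,\rho]m\|\le2\|m\mathcal Km^{-1}\|\,\|m\rho m\|\le Ch^5.$$

The flow $\varphi_{t,s}$ preserves Lebesgue measure and changes $\xi$ by at most $C$. After transport by this flow, the four functions still have spatial densities bounded in $L^1\cap L^\infty$. Thus (7.4) implies (5.2) and (5.3). Since $\mu\le C\sqrt{|\log h|}$, proposition 5.1 gives
$$D(t)\le\sqrt h\,\exp\big(C\sqrt{|\log h|}\big)\qquad\text{on }[0,T_*].\tag{7.5}$$

*Third step.* For $h\le h_0(M,T)$, the estimates (7.3) and (7.5) improve both bounds in (7.2) to $\frac12$. Hence $T_*=T$, and (2.4) holds. After increasing the constant in $\varepsilon_h$, proposition 5.2 gives
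$$E_h(t)\le C\omega_h(\varepsilon_h)+Ch.$$

The last term can be absorbed. By (2.2), the momentum distribution of $\rho(0)$ gives mass at least $\frac34$ to a ball of radius $p_0=p_0(M)$. A momentum translation of length $3p_0$ shows that $\omega_h(3p_0)\ge\frac12$. By subadditivity, $\omega_h(r)\ge c\min(r,1)$. This proves (2.3) for $h\le h_0$.

For $h\ge h_0$, (2.3) follows from this lower bound and $E_h\le4$. The bounds (2.4) follow from (7.1) and the two lemmas. ∎

*Proof of corollary 2.3.* By theorem 2.1, $\|\nabla U\|_\infty$ and $\|\phi\|_\infty^2=\|\nu_\rho\|_\infty$ are bounded. We use Moser's product and commutator inequalities, which hold for $\ell^2$-valued functions. They give
$$\|\nabla^kU\|_2\le C\|\nabla^{k-2}|\phi|^2\|_2\le C\|\phi\|_\infty\|\nabla^{k-2}\phi\|_2,$$
and, for $|\alpha|=k$,
$$h^{-1}\|[P^\alpha,U]\phi\|_2\le Ch^{k-1}\big(\|\nabla U\|_\infty\|\nabla^{k-1}\phi\|_2+\|\nabla^kU\|_2\|\phi\|_\infty\big)\le C\|m^{k/2}\phi\|_2.$$
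The usual energy estimate then propagates the $H^k$ regularity and bounds $\|m^{k/2}\phi(t)\|_2^2={\rm Tr}(m^k\rho(t))$ uniformly in $h$. ∎

## 8. A counter-example: proof of theorem 2.2.

We construct a thin beam of particles which maintains at the origin a hyperbolic point of the force, of strength $|\log h|$. A small oscillating part of the initial datum, placed at this point, is compressed below the scale $\sqrt h$. The Wick symbol cannot follow this compression. The mechanism is a kinetic analogue of the example of Bahouri and Chemin [BC] for the Euler equation. Throughout, $0\le t\le1$ and $h$ is small.

*First step: the beam.* Set $r=h^{1/100}$ and $r_1=r^{3/2}$. Choose smooth functions with values in $[0,1]$ as follows:

- $\chi(x)$ is radial, equals $1$ for $|x|\le5$, and vanishes for $|x|\ge6$;
- $\theta(\xi)$ is radial, nonzero, and supported in $1\le|\xi|\le2$;
- $\zeta(s)$ is supported in $[r_1,r]$, equals $1$ on $[2r_1,r/2]$, and satisfies $|\zeta'(s)|\le C/s$.

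The functions $\chi$ and $\theta$ are independent of $h$. Define
$$F_1(x,\xi)=\chi(x)\,\theta(\xi)\,\zeta(|x\wedge\xi|)\,\frac{(x\wedge\xi)_1^2}{|x\wedge\xi|^2},\qquad f_1(t,x,\xi)=F_1(x-2t\xi,\xi).$$
Since $|\nabla F_1|\le C/|x\wedge\xi|$ on the support, we have
$$\|F_1\|_1\le Cr^2,\qquad\|\nabla F_1\|_1\le C,\qquad\|\nabla F_1\|_\infty\le C/r_1.$$

For $|x|\le1$, the factor $\chi(x-2t\xi)$ equals $1$ on the support of $\theta$. Averaging over rotations of $\xi$ about the axis $x$, we find
$$\nu_{f_1(t)}(x)=\tfrac12\Big(1-\frac{x_1^2}{|x|^2}\Big)\,p(|x|),\qquad p(|x|)=\int\theta(\xi)\,\zeta(|x\wedge\xi|)\,d\xi.$$
Here $p(s)=0$ for $s\le r_1/2$, $p(s)\le C\min(1,r^2/s^2)$, and $p(s)\ge c$ on $[4r_1,r/4]$. Thus
$$\lambda_0=\frac{4\pi}{15}\int_0^1p(s)\,\frac{ds}s$$
lies between two positive multiples of $|\log h|$.

We have $\nabla^2|y|^{-1}=(3e\otimes e-{\rm Id})|y|^{-3}$ with $e=y/|y|$, and
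$$\int_{S^2}(3e\otimes e-{\rm Id})\,\tfrac12(1-e_1^2)\,de=\tfrac{4\pi}{15}\,{\rm diag}(-2,1,1).$$
The region $|y|\ge1$ contributes $O(r^2)$ to the Hessian of $W*\nu_{f_1}$ at the origin. The third derivatives of this potential are $O(1/r_1)$ on $|x|\le r_1/4$. Hence
$$\nabla^2W*\nu_{f_1(t)}(x)=H+O(r)\quad\text{for }|x|\le h^{1/20},\qquad H=\kappa\lambda_0\,{\rm diag}(-2,1,1).\tag{8.1}$$
For either sign of $\kappa$, we can choose $j$ such that $H_{jj}=-\lambda$, with $c|\log h|\le\lambda\le C|\log h|$.

*Second step: the initial state.* Set
$$\ell=\sqrt h\,e^{\sqrt\lambda},\qquad d=\ell^{1/6},\qquad F_2(X)=\chi_0(X/d)\big(1+\cos(x_j/\ell)\big).$$
Here $\chi_0$ is smooth and radial, takes values in $[0,1]$, equals $1$ on $|X|\le1$, and vanishes on $|X|\ge2$. Then $d=h^{1/12-o(1)}$, $\|F_2\|_1\le C\ell$ and $\|\nabla F_2\|_1\le C$.

Let $F_0\le1$ be a fixed smooth probability density with compact support in $\{|x|\ge R_0,\ |\xi|\le1\}$. We take it invariant under the simultaneous action of $O(3)$ on $x$ and $\xi$. Define
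$$F=a_hF_0+F_1+F_2,\qquad\rho(0)=\mathcal A[F],$$
where $a_h=1-O(r^2)$ normalizes $F$. Then $I_h\le C$, and $u(0)=g*F$ tends to $F_0$ in $L^1$.

The function $F$ is bounded and supported in $|\xi|\le2$. Moreover, $\int\Pi_{(x,\xi)}dx=(2\pi h)^3K_{h/4}(P-\xi)$. It follows that (2.2) holds with a constant independent of $R_0$.

Let $\Phi_t$ be the flow of (1.2). Let $f_0(t)$ be the Vlasov-Poisson solution with datum $F_0$, which is $C^1$ and compactly supported [Pf]. By lemma 7.1, we can fix $R_0$ so large that $f_0(t)$ and $F_0\circ\Phi_t^{-1}$ are supported in $|x|\ge100$. The density of $f_0$ is radial, so by Newton's theorem it exerts no force in $|x|<100$.

Write $u(0)=F_0+F_1+F_3$, and correspondingly $v=w_0+w_1+w_3$ with $w_i=F_i\circ\Phi_t^{-1}$. Since $\sqrt h/r_1\le r^2$,
$$\|F_3\|_1\le Cr^2,\qquad|F_3|\le Cr^2\langle\xi\rangle^{-4}+C\,1_{\{|X|\le3d\}}.\tag{8.2}$$

*Third step: a first bound on the flow.* The density $\nu_v$ is bounded in $L^1\cap L^\infty$, so the force is bounded and log-Lipschitz. Hence $\Phi_t^{-1}$ is Hölder continuous at distances at most $1$, with an exponent $\alpha>0$ and a constant independent of $h$. For $i=0,1,3$ we have $|F_i|+\sqrt h\,|\nabla F_i|\le C\langle\xi\rangle^{-4}$. Thus the densities of $w_i$, as well as those of $f_0$ and $f_1$, have $C^\alpha$ norms $O(h^{-1/2})$.

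For any $\nu$ with such a $C^\alpha$ norm, splitting the singular integral at the radii $h^{2/\alpha}$ and $1$ gives
$$\|\nabla^2W*\nu\|_\infty\le C|\log h|\,(\|\nu\|_1+\|\nu\|_\infty)+Ch.\tag{8.3}$$
In particular, $\nabla^2\bar U$ is continuous and bounded by $C|\log h|$. As in (5.1), the flow between any two times in $[0,1]$ has Lipschitz constant $h^{-o(1)}$.

The datum is even in $X$, so by uniqueness $\Phi_t(0)=0$. The ball $|X|\le3d$ therefore stays inside $|X|\le h^{1/15}$, and (8.2) implies
$$\|\nu_{w_3}\|_1+\|\nu_{w_3}\|_\infty\le Cr^2.\tag{8.4}$$

*Fourth step: the beam moves almost freely.* Let $t_*\le1$ be the largest time up to which every trajectory issued from ${\rm supp}\,F_1$ stays within distance $r$ of the free trajectory with the same initial point. For $t\le t_*$, the function $w_1$ is supported in $\{|x|\le11,\ |\xi|\le3,\ |x\wedge\xi|\le Cr\}$. Hence
$$\nu_{w_1}(x)\le C\min(1,r^2/|x|^2),\qquad|\nabla W*\nu_{w_1}(x)|\le\frac{Cr^2}{r+|x|}.$$

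The functions $w_0$ and $f_0$ are supported in a fixed compact set. On the support of $f_0$, the two forces therefore satisfy
$$|\nabla\bar U-\nabla W*\nu_{f_0}|\le Cr^2+C\|w_0-f_0\|_\infty.$$
Differentiating $f_0$ along $\Phi_t$ and applying Gronwall's lemma, we get $\|w_0-f_0\|_\infty\le Cr^2$ on $[0,t_*]$. Together with (8.4) and Newton's theorem, this gives
$$|\nabla\bar U(t,x)|\le\frac{Cr^2}{r+|x|}\qquad\text{for }|x|\le20,\ t\le t_*.$$

Consider a trajectory which meets $\mathcal O=\{|x|\le10,\ 1\le|\xi|\le2\}$ at some time in $[0,t_*]$. The force is $O(r)$ in $|x|\le20$, so the trajectory stays within $Cr$ of a free trajectory of speed at least $2$. Consequently,
$$\int_0^{t_*}|\nabla\bar U(s,x(s))|\,ds\le Cr^2|\log r|.\tag{8.5}$$
The right side is $o(r)$, which forces $t_*=1$.

The support of $f_1(t)$ is contained in $\mathcal O$. Differentiating $f_1$ along $\Phi_t$ and using (8.5), we obtain
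$$\|w_1-f_1\|_\infty\le Cr_1^{-1}r^2|\log r|=Cr^{1/2}|\log r|.$$
Thus $\nu_v-\nu_{f_0}-\nu_{f_1}$ is $O(r^{1/2}|\log r|)$ in $L^1\cap L^\infty$. By (8.1) and (8.3),
$$\nabla^2\bar U(t,x)=H+O(r^{1/3})\qquad\text{for }|x|\le h^{1/20}.\tag{8.6}$$

*Fifth step: compression.* Backward trajectories from $|X|\le h^{1/15}$ remain in the region of (8.6). The error $O(r^{1/3})$ is amplified at most by $h^{-o(1)}$. Hence, on this ball, $\nabla\Phi_1^{-1}$ differs by $o(1)$ from the backward time one map of the linear system $\dot x=2\xi$, $\dot\xi=-Hx$.

Let $Z$ be the vector in the direction $x_j$ of length
$$|Z|=\frac{\pi\ell}{\cosh\sqrt{2\lambda}}\le2\pi\sqrt h\,e^{-(\sqrt2-1)\sqrt\lambda}=o(\sqrt h).$$
For $Y=(y,\eta)$ with $|Y|\le d/2$, set $X=\Phi_1(Y)$ and $Y'=(y',\eta')=\Phi_1^{-1}(X+Z)$. Uniformly in $Y$,
$$y'_j-y_j=\pi\ell\,(1+o(1)),\qquad|Y'-Y|\le C\sqrt\lambda\,\ell=o(d).$$
Since $\sqrt h/\ell\to0$, we have $u(0,Y)=1+\cos(y_j/\ell)+o(1)$ on $|Y|\le d$. Therefore
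$$|v(1,X+Z)-v(1,X)|=2|\cos(y_j/\ell)|+o(1).$$

On the other hand, the quantum evolution preserves the bound $\|\rho\|\le Mh^3$, and $\|\nabla\Pi_X\|_{tr}\le Ch^{-1/2}$. So $\|\nabla u(1)\|_\infty\le Ch^{-1/2}$, and
$$|u(1,X+Z)-u(1,X)|=o(1).$$
We integrate over $X\in\Phi_1(\{|Y|\le d/2\})$. Since $\Phi_1$ preserves Lebesgue measure and $\ell=o(d)$,
$$2\|u(1)-v(1)\|_1\ge\int_{|Y|\le d/2}\big(2|\cos(y_j/\ell)|-o(1)\big)\,dY\ge c\,d^6=c\sqrt h\,e^{\sqrt\lambda}.$$
As $\lambda\ge c|\log h|$, theorem 2.2 follows. ∎
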